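\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dn}{dn}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\T}{\mathfrak{T}_{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\MF}{\mathscr{MF}(\Sigma_{g})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Convexity and closed continuations of arbitrary open Riemann surfaces of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
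\begin{document}
\maketitle
\begin{quote}
{\bf Abstract.} For an open Riemann surface $R_{0}$ of finite genus $g>0$, let
$\M(R_{0})$ be the part of Teichm\"uller space formed by the closed surfaces of
genus $g$ that contain a conformal copy of $R_{0}$. Masumoto and Shiba proved
that $\M(R_{0})$ is a point or a Lipschitz ball if the fundamental group of
$R_{0}$ is finitely generated. We remove this hypothesis and strengthen the
conclusion: unless $R_{0}\in O_{AD}$, a real-analytic diffeomorphism of
Teichm\"uller space onto Euclidean space carries $\M(R_{0})$ onto a strictly
convex body. For $g>1$ the diffeomorphism must depend on $R_{0}$, because
finitely many of these sets can have a disconnected intersection.
\end{quote}

\section{Introduction}

By a theorem of Bochner \cite{Bo}, an open Riemann surface $R_{0}$ of finite
genus $g$ is conformally equivalent to a domain on a closed Riemann surface of
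genus $g$. Mori \cite{Mo} proved that such a continuation is unique exactly when
$R_{0}$ belongs to $O_{AD}$, that is, when $R_{0}$ carries no nonconstant
holomorphic function with finite Dirichlet integral. For the remaining surfaces
one would like to describe all the closed surfaces that occur.

After work of Heins \cite{He} on tori, Oikawa \cite{Oi1,Oi2} showed that they
form a compact connected subset of Teichm\"uller space, and that for $g>0$ this
set reduces to a point only if $R_{0}\in O_{AD}$. Shiba \cite{Sh} found that it
is a closed disk when $g=1$. These results place no restriction on the ideal
boundary of $R_{0}$. In higher genus the finer theory has been developed for
{\em finite\/} surfaces, those with finitely generated fundamental group; see
Ioffe \cite{Io}, Fortier Bourque \cite{FB} and Kahn-Pilgrim-Thurston \cite{KPT}.
The closest predecessor of the present paper is Masumoto-Shiba \cite{MS}. Its
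main theorem says that for finite $R_{0}$ the set in question is a point or a
closed Lipschitz domain homeomorphic to a closed ball.

We treat all open surfaces of finite genus, in the notation of \cite{MS}. Let
$\Sigma_{g}$ be a closed oriented surface of genus $g$, and let
$\dot{\Sigma}_{g}$ be $\Sigma_{g}$ with one point removed. A marked Riemann
surface $\bm{R}=[R,\theta]$ is given by a Riemann surface $R$ of genus $g$ and a
sense-preserving topological embedding $\theta:\dot{\Sigma}_{g}\to R$, up to
homotopy and conformal equivalence. The closed ones make up the Teichm\"uller
space $\T$, a complex manifold of dimension $d_{g}=\max\{g,3g-3\}$ with
Teichm\"uller distance $d_{T}$. For a marked open surface
$\bm{R}_{0}=[R_{0},\theta_{0}]$, let $\M(\bm{R}_{0})$ consist of those
$[R,\theta]\in\T$ that admit a conformal embedding $\iota:R_{0}\to R$ with
$\iota\circ\theta_{0}\simeq\theta$. By a {\em strictly convex body\/} we mean a
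compact convex set with interior points whose boundary contains no segment.

\begin{thm}\label{thm:main}
Let $\bm{R}_{0}$ be an arbitrary marked open Riemann surface of finite genus
$g>0$. If $R_{0}\in O_{AD}$, then $\M(\bm{R}_{0})$ is a singleton. Otherwise
there is a real-analytic diffeomorphism of\/ $\T$ onto $\R^{2d_{g}}$ that maps
$\M(\bm{R}_{0})$ onto a strictly convex body.
\end{thm}

The first assertion is Mori's. The second implies that $\M(\bm{R}_{0})$ is a
closed Lipschitz domain homeomorphic to a closed ball, so it extends
\cite[Theorem~1.1]{MS} to surfaces with any number of ends. It also gives more
for finite surfaces, for which \cite{MS} provides an ambient homeomorphism onto a
ball and an outer ball condition. The body cannot always be made round, since
$\partial\M(\bm{R}_{0})$ may have corners
\cite[Example~5.5 and Theorem~14.9]{MS}.

Allowing $\iota$ to be $K$-quasiconformal, we obtain a larger set
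$\M_{K}(\bm{R}_{0})$. For finite $R_{0}$ and $K>1$ it is a topological ball with
$C^{1}$ boundary \cite[Theorem~1.2]{MS}. This can be improved in the same way.

\begin{thm}\label{thm:K}
Let $\bm{R}_{0}$ be an arbitrary marked open Riemann surface of finite genus
$g>0$, and let $K>1$. Then $\partial\M_{K}(\bm{R}_{0})$ is a hypersurface of
class $C^{1,1}$, and there is a real-analytic diffeomorphism of\/ $\T$ onto
$\R^{2d_{g}}$ that maps $\M_{K}(\bm{R}_{0})$ onto a strictly convex body.
\end{thm}

In genus one the sets $\M(\bm{R}_{0})$ are geodesically convex, and a single
diffeomorphism serves for all $\bm{R}_{0}$. The ideal extension of Shiba's
theorem would be a notion of convexity on $\T$ that all the sets
$\M(\bm{R}_{0})$ share. There is no such notion.

\begin{thm}\label{thm:no}
For every $g\geqq2$ there are finitely many marked open Riemann surfaces
$\bm{W}_{1},\dots,\bm{W}_{l}$ of genus $g$, each the interior of a compact
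bordered surface with connected border, such that
$\M(\bm{W}_{1})\cap\dots\cap\M(\bm{W}_{l})$ is disconnected.
\end{thm}

Hence no homeomorphism of $\T$ into a Euclidean space makes all the sets
$\M(\bm{R}_{0})$ convex. Moreover, whatever paths are chosen to join the pairs of
points of $\T$ (Teichm\"uller or Weil-Petersson geodesics, for instance), one of
the sets $\M(\bm{W}_{k})$ fails to be convex with respect to them.

Theorem~\ref{thm:no} is related to known failures of convexity for extremal
length. Fortier Bourque and Rafi \cite{FR} found sublevel sets that are not
convex for the Teichm\"uller metric. Markovi\'c, Sagman and Smillie \cite{MSS}
showed that a sum of three extremal length functions can have an unstable
critical point, and Sagman \cite{Sa} used such points to rule out convexity of
these functions for every Riemannian metric. We need a critical point of a sum at
which all three summands can be decreased simultaneously, and we construct one
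explicitly in \S\ref{sec:intersections}.

Theorem~\ref{thm:main} does not follow from the finite case by exhaustion alone.
A decreasing intersection of balls need not be a ball, and the estimates in
\cite[\S14]{MS} come from a collar of the border. From \cite{MS} we take the
description of $\M(\bm{R}_{0})$ by extremal lengths, which does pass to the
limit. The main step, in \S\ref{sec:maximal}, shows that the outer normals at a
boundary point lie in an open half-space. If they did not, the complement of
$R_{0}$ would be a minimal slit set in two directions at once, and hence
removable. The theorem then follows, in the final section, from a flow argument
and the $h$-cobordism theorem.

\section{Preliminaries}

We first dispose of genus one.

\begin{exmp}\label{ex:torus}
The space $\mathfrak{T}_{1}$ is a hyperbolic plane. By
\cite[Theorems~5 and~6]{Sh}, $\M(\bm{R}_{0})$ is a closed disk, which degenerates
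to a point if and only if $R_{0}\in O_{AD}$. The set $\M_{K}(\bm{R}_{0})$ is a
concentric disk by Proposition~\ref{prop:known}~(iii) below. The vertical
projection of the hyperboloid model onto $\R^{2}$ is a real-analytic
diffeomorphism that takes all circles to ellipses. This proves
Theorems~\ref{thm:main} and~\ref{thm:K} for $g=1$.
\end{exmp}

From now on $g\geqq2$. Let $\mathscr{S}(\Sigma_{g})$ be the set of free homotopy
classes of essential simple loops, regarded as a subset of the space $\MF$ of
measured foliations, and let $i(\cdot,\cdot)$ be the intersection number. Markings
are used without comment to identify homotopy classes on different surfaces. For
$\bm{R}\in\T$ let $A(R)$ be the space of holomorphic quadratic differentials on
$R$, with the norm $\|\psi\|=\iint_{R}|\psi|$. The horizontal foliation
$\Hor_{\bm{R}}(\psi)$ is determined by
$$
i(\Hor_{\bm{R}}(\psi),\gamma)=\inf_{c\in\gamma}\int_{c}|\im\sqrt{\psi}|,
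\qquad\gamma\in\mathscr{S}(\Sigma_{g}).
$$
By Hubbard-Masur \cite{HM}, $\Hor_{\bm{R}}$ is a homeomorphism of $A(R)$ onto
$\MF$, and its inverse $Q_{\bm{R}}(\F)$ is continuous in $(\bm{R},\F)$. Set
$$
\Ext_{\F}(\bm{R})=\|Q_{\bm{R}}(\F)\|,\qquad
f_{\F}=\tfrac12\log\Ext_{\F}\quad(\F\neq0).
$$
We use the following standard facts (see \cite{FLP,Ga,GM,Ke,St}).
\begin{enumerate}
\item[(E1)] The functions $i$ and $\Ext$ are continuous,
$\Ext_{r\F}=r^{2}\Ext_{\F}$ for $r>0$, and
$i(\Hor_{\bm{R}}(\psi),\Hor_{\bm{R}}(-\psi))=\|\psi\|$. The positive multiples of
nonseparating simple loops are dense in $\MF$.
\item[(E2)] For $\gamma\in\mathscr{S}(\Sigma_{g})$ the closed horizontal
trajectories of $Q_{\bm{R}}(\gamma)$ sweep out a cylinder in the class $\gamma$
of height $1$ and circumference $\Ext_{\gamma}(\bm{R})$. No annulus on $R$ in
this class has modulus greater than $1/\Ext_{\gamma}(\bm{R})$.
\item[(E3)] The function $f_{\F}$ is $1$-Lipschitz for $d_{T}$ and of class
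$C^{1}$. With $\psi=Q_{\bm{R}}(\F)$, its differential at $\bm{R}$ is
$\mu\mapsto\re\iint_{R}\mu\psi/\|\psi\|$. Thus $df_{\F}=\psi/\|\psi\|$ when the
cotangent space is identified with $A(R)$.
\end{enumerate}

What we need about continuations is collected in the next proposition.

\begin{prop}\label{prop:known}
Let $\bm{R}_{0}$ be a marked open Riemann surface of genus $g$.
\begin{enumerate}
\item[(i)] {\rm(\cite{Bo,Oi1}; see \cite[Corollary~7.6]{MS})}
$\M(\bm{R}_{0})$ is nonempty and compact.
\item[(ii)] {\rm(\cite{Mo})} If $R_{0}\in O_{AD}$, then $\M(\bm{R}_{0})$ is a
singleton.
\item[(iii)] {\rm(\cite[Proposition~9.1]{MS})} $\M_{K}(\bm{R}_{0})$ is the set of
$\bm{S}\in\T$ with $d_{T}(\bm{S},\M(\bm{R}_{0}))\leqq\frac12\log K$.
\item[(iv)] {\rm(\cite[Theorem~6.3 and Proposition~9.6]{MS})} If $R_{0}$ is the
interior of a compact bordered surface and $\bm{S}\notin\M(\bm{R}_{0})$, then
some $\F\neq0$ satisfies
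$$
f_{\F}(\bm{S})=\max_{\M(\bm{R}_{0})}f_{\F}+d_{T}(\bm{S},\M(\bm{R}_{0})).
$$
\end{enumerate}
\end{prop}

Statement~(iv) rests on the work of Ioffe. It is the last formula in the proof of
\cite[Theorem~1.6~(iii)]{MS}; compare \cite[Theorem~1]{KPT}.

\section{Extremal length functions}

Let $\bm{S}\in\T$. We consider real $1$-forms $\omega$ on $S$ that are given
locally up to sign, are smooth off a finite set, and have finite Dirichlet
integral $D_{S}(\omega)=\iint_{S}\omega\wedge*\omega$.

\begin{defn}
Such a form $\omega$ {\em dominates\/} $\G\in\MF$ if
$\int_{c}|\omega|\geqq i(\G,\gamma)$ for every
$\gamma\in\mathscr{S}(\Sigma_{g})$ and every smooth simple loop $c\in\gamma$ that
avoids a fixed finite set.
\end{defn}

This notion involves only the smooth structure of $S$. If $\psi\in A(S)$, then
$\im\sqrt{\psi}$ dominates $\Hor_{\bm{S}}(\psi)$ and $\re\sqrt{\psi}$ dominates
$\Hor_{\bm{S}}(-\psi)$. Both have Dirichlet integral $\|\psi\|$. The following
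lemma is a form of the minimal norm property \cite{Ga} and of the inequality of
Gardiner and Masur \cite{GM}.

\begin{lem}\label{lem:LA}
Let $\bm{R},\bm{S}\in\T$, let $\psi\in A(R)\setminus\{0\}$, and put
$\F=\Hor_{\bm{R}}(\psi)$. Let $\omega$ be a form on $S$ as above.
\begin{enumerate}
\item[(i)] If $\omega$ dominates $\F$, then
$\Ext_{\F}(\bm{S})\leqq D_{S}(\omega)$.
\item[(ii)] If $\omega$ dominates $\Hor_{\bm{R}}(-\psi)$, then
$\|\psi\|^{2}\leqq\Ext_{\F}(\bm{S})D_{S}(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\omega$ dominates $\G$. Integrate the inequality
$i(\G,\gamma)\leqq\int_{c}|\omega|$ over the closed trajectories $c$ of the
cylinder in (E2). Schwarz's inequality gives
$i(\G,\gamma)^{2}\leqq\Ext_{\gamma}(\bm{S})D_{S}(\omega)$. By (E1),
$$
i(\G,\G')^{2}\leqq\Ext_{\G'}(\bm{S})D_{S}(\omega)\qquad\text{for all }\G'\in\MF.
$$
For (ii) take $\G=\Hor_{\bm{R}}(-\psi)$ and $\G'=\F$. For (i) take $\G=\F$ and
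$\G'=\Hor_{\bm{S}}(-Q_{\bm{S}}(\F))$, so that
$i(\G,\G')=\Ext_{\G'}(\bm{S})=\Ext_{\F}(\bm{S})$.
\end{proof}

A function $f$ on a manifold is {\em locally semiconvex\/} if, in local
coordinates $x$, the function $f+C|x|^{2}$ is convex for some constant $C$. Such
functions are locally Lipschitz, and the notion does not depend on the choice of
smooth coordinates. If both $f$ and $-f$ are locally semiconvex, then $f$ is
locally of class $C^{1,1}$. See \cite{CS} for these facts.

\begin{lem}\label{lem:semiconvex}
Each point of\/ $\T$ has a coordinate ball and a constant $C$ such that
$f_{\F}+C|x|^{2}$ is convex on the ball for all $\F\neq0$.
\end{lem}

\begin{proof}
Choose smooth Beltrami differentials $\mu_{k}$ that represent a real basis of the
tangent space at the given point. For $x$ in a small closed ball let $\bm{S}_{x}$
be defined by $\sum_{k}x_{k}\mu_{k}$. Then $x$ is a local coordinate, and all the
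$S_{x}$ have the same underlying smooth surface. The integrand of
$D_{S_{x}}(\omega)$ is a positive definite quadratic form in $\omega$ that depends
smoothly on $x$ and on the point of the surface. By compactness, its first and
second derivatives in $x$ are bounded by a constant multiple of the form itself.
Hence the second derivatives of $\log D_{S_{x}}(\omega)$ are bounded
independently of $\omega\neq0$.

Given $x_{0}$ and $\F$, put $\psi=Q_{\bm{S}_{x_{0}}}(\F)$ and
$\omega=\re\sqrt{\psi}$. By Lemma~\ref{lem:LA}~(ii),
$$
f_{\F}(\bm{S}_{x})\geqq\log\|\psi\|-\tfrac12\log D_{S_{x}}(\omega),
$$
with equality at $x_{0}$. So for a constant $C$ independent of $\F$ and $x_{0}$,
the function $f_{\F}+C|x|^{2}$ has a convex minorant touching it at $x_{0}$. As
$x_{0}$ is arbitrary, this function is convex.
\end{proof}

\section{Maximal points for measured foliations}
\label{sec:maximal}

In this section $\bm{R}_{0}=[R_{0},\theta_{0}]$ is an arbitrary marked open
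Riemann surface of genus $g$. After a homotopy we may assume that $\theta_{0}$ has
relatively compact image. Exhaust $R_{0}$ by relatively compact subdomains
$R_{1},R_{2},\dots$, each bounded by finitely many analytic loops, such that
$\theta_{0}(\dot{\Sigma}_{g})\subset R_{1}$ and $\bar{R}_{n}\subset R_{n+1}$. Put
$\bm{R}_{n}=[R_{n},\theta_{0}]$ and
$$
m(\F)=\max_{\M(\bm{R}_{0})}\Ext_{\F},\qquad
m_{n}(\F)=\max_{\M(\bm{R}_{n})}\Ext_{\F}.
$$

\begin{lem}\label{lem:exhaust}
The compact sets $\M(\bm{R}_{n})$ decrease to $\M(\bm{R}_{0})$. Consequently,
$m_{n}(\F)$ decreases to $m(\F)$, and $d_{T}(\bm{S},\M(\bm{R}_{n}))$ increases to
$d_{T}(\bm{S},\M(\bm{R}_{0}))$.
\end{lem}

\begin{proof}
The sets clearly decrease and contain $\M(\bm{R}_{0})$. Let $[R,\theta]$ belong to
all of them, with embeddings $\iota_{n}:R_{n}\to R$. Since $R$ is compact and
hyperbolic, a subsequence converges locally uniformly to a holomorphic mapping
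$\iota:R_{0}\to R$. For large $n$ in the subsequence,
$\iota\circ\theta_{0}\simeq\iota_{n}\circ\theta_{0}\simeq\theta$. Thus $\iota$ is
nonconstant, and it is injective by Hurwitz's theorem.
\end{proof}

The function $m$ is continuous, homogeneous of degree two, and positive off $0$.
Hence $\mathscr{E}=\{\F\mid m(\F)=1\}$ is compact. Define
$$
u(\bm{S})=\max_{\F\in\mathscr{E}}f_{\F}(\bm{S})
=\max_{\F\neq0}\frac12\log\frac{\Ext_{\F}(\bm{S})}{m(\F)},\qquad\bm{S}\in\T.
$$
We call $\F\in\mathscr{E}$ {\em active\/} at $\bm{S}$ if
$f_{\F}(\bm{S})=u(\bm{S})$. By Lemma~\ref{lem:semiconvex}, $u$ is locally
semiconvex.

\begin{prop}\label{prop:u}
We have $u\leqq0$ on $\M(\bm{R}_{0})$, and $u=d_{T}(\,\cdot\,,\M(\bm{R}_{0}))$
outside $\M(\bm{R}_{0})$. If $u(\bm{S})>0$, then there is a tangent vector $v$ at
$\bm{S}$ such that $df_{\F}(v)=1$ for every $\F$ active at $\bm{S}$.
\end{prop}

\begin{proof}
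The first assertion holds by the definition of $m$. Let
$\bm{S}\notin\M(\bm{R}_{0})$. Since $u$ is $1$-Lipschitz,
$u(\bm{S})\leqq d_{T}(\bm{S},\M(\bm{R}_{0}))$. For large $n$ we have
$\bm{S}\notin\M(\bm{R}_{n})$. Proposition~\ref{prop:known}~(iv) and the
inequality $m\leqq m_{n}$ then give
$u(\bm{S})\geqq d_{T}(\bm{S},\M(\bm{R}_{n}))$. Let $n\to\infty$ to obtain the
second assertion.

Join a nearest point of $\M(\bm{R}_{0})$ to $\bm{S}$ by a Teichm\"uller geodesic.
Its length is $u(\bm{S})$. If $\F$ is active at $\bm{S}$, the $1$-Lipschitz
function $f_{\F}$ increases along it by at least $u(\bm{S})$, and so increases at
unit speed. Take for $v$ the velocity of the geodesic at $\bm{S}$.
\end{proof}

It remains to study the points where $u=0$. Fix such a point $\bm{R}$. It lies in
$\M(\bm{R}_{0})$, so we may regard $R_{0}$ as a subdomain of $R$. Put
$E=R\setminus R_{0}$ and
$$
\mathscr{N}=\{Q_{\bm{R}}(\F)\mid\F\text{ is active at }\bm{R}\}.
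$$
This is a compact subset of the unit sphere of $A(R)$. The next lemma says that
$E$ satisfies locally the classical condition defining minimal horizontal slit
sets, with respect to each member of $\mathscr{N}$.

\begin{lem}\label{lem:slit}
The set $E$ has area zero. Let $\psi\in\mathscr{N}$, and let $\zeta=\xi+i\eta$ be
a local coordinate with $\psi=d\zeta^{2}$ that maps a domain $U\subset R$ onto a
disk. If $v$ is a smooth real function on $U\setminus E$ with finite Dirichlet
integral that vanishes outside a compact subset of $U$, then
\begin{equation}\label{eq:slit}
\iint_{U\setminus E}dv\wedge d\eta=0.
\end{equation}
\end{lem}

\begin{proof}
Let $\F=\Hor_{\bm{R}}(\psi)$, so that $\|\psi\|=m(\F)=1$. Areas, denoted by
$|\cdot|$, and gradients are taken with respect to $\zeta$. Let $V$ be a smaller
concentric disk such that $v$ vanishes outside a compact subset of $V$, and put
$$
a=1-|V|+\iint_{V\setminus E}|\nabla(\xi+v)|^{2}\,d\xi\,d\eta.
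$$
We claim that $a\geqq1$.

Fix $n$. Take a smooth function $\beta$ on $R$ that equals $1$ on $R_{n+1}$ and
has compact support in $R_{0}$. Then $h=\xi+\beta v$ is smooth on all of $U$.
Define $\omega=dh$ on $U$ and $\omega=\re\sqrt{\psi}$ outside $V$. This form
dominates $\Hor_{\bm{R}}(-\psi)$. Indeed, given a smooth essential loop $c$,
choose a concentric circle in $U\setminus\bar{V}$ transverse to $c$, and replace
each arc of $c$ inside the circle by the chord with the same endpoints. The new
loop $c'$ is homotopic to $c$. Since $h=\xi$ on the circle,
$\int_{c}|\omega|\geqq\int_{c'}|\re\sqrt{\psi}|$.

Let $\chi\geqq0$ be a smooth function on $R$ that is positive exactly on
$V\setminus\bar{R}_{n}$. For $\lambda>0$ replace the conformal structure of $R$
on $U$ by that of the metric $|d\zeta|^{2}+\lambda\chi\,(dh)^{2}$. The resulting
surface $\bm{S}_{\lambda}$ belongs to $\M(\bm{R}_{n})$, because nothing has
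changed on $R_{n}$. We compute
$$
D_{S_{\lambda}}(\omega)=1-|V|+\iint_{V}
\frac{|\nabla h|^{2}}{\sqrt{1+\lambda\chi|\nabla h|^{2}}}\,d\xi\,d\eta .
$$
As $\lambda\to\infty$, the integral tends to the integral of
$|\nabla(\xi+v)|^{2}$ over $V\cap\bar{R}_{n}$. Hence
$\lim D_{S_{\lambda}}(\omega)\leqq a$. Lemma~\ref{lem:LA}~(ii) gives
$1\leqq m_{n}(\F)D_{S_{\lambda}}(\omega)$, and therefore $1\leqq m_{n}(\F)a$. The
claim follows from Lemma~\ref{lem:exhaust}.

The inequality $a\geqq1$ reads
$$
|V\cap E|\leqq2\iint_{V\setminus E}\frac{\partial v}{\partial\xi}\,d\xi\,d\eta
+\iint_{V\setminus E}|\nabla v|^{2}\,d\xi\,d\eta.
$$
With $v=0$ we get $|V\cap E|=0$. Disks of this kind cover $R$ apart from the zeros
of $\psi$, so $E$ has area zero. Replacing $v$ by $tv$ and letting $t\to\pm0$, we
obtain \eqref{eq:slit}.
\end{proof}

The following is a local version of the principle of Ahlfors and Beurling
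\cite{AB} that a set which is negligible in two directions is removable.

\begin{lem}\label{lem:removable}
Let $\psi_{1},\psi_{2}\in\mathscr{N}$, and let $p\in R$ be a zero of neither. If
$(\psi_{1}/\psi_{2})(p)$ is not a positive real number, then every holomorphic
function $F$ on $R_{0}$ with finite Dirichlet integral extends holomorphically to
a neighborhood of $p$.
\end{lem}

\begin{proof}
Write $\psi_{j}=d\zeta_{j}^{2}$ near $p$, and put $\eta_{j}=\im\zeta_{j}$. Since
$d\zeta_{1}/d\zeta_{2}$ is not real at $p$, the pair $(\eta_{1},\eta_{2})$ is a
smooth coordinate system near $p$. Let $U$ be a small disk about $p$ in these
coordinates.

Let $w$ be a bounded smooth real function on $U\setminus E$ with finite Dirichlet
integral. For $\phi\in C_{c}^{\infty}(U)$, apply \eqref{eq:slit} to $v=\phi w$,
once for each $\psi_{j}$. As $E$ has area zero, the result is
$$
\iint_{U}\Bigl(w\frac{\partial\phi}{\partial\eta_{j}}
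+\phi\frac{\partial w}{\partial\eta_{j}}\Bigr)\,d\eta_{1}\,d\eta_{2}=0,
\qquad j=1,2.
$$
Thus $w$ lies in the Sobolev space $W^{1,2}(U)$.

We use this for $w_{k}=k\tanh(k^{-1}\re F)$. The Dirichlet integrals of the
$w_{k}$ are bounded, and the $w_{k}$ are uniformly bounded on a small disk in
$U\setminus E$. By Poincar\'e's inequality they are bounded in $W^{1,2}(U)$.
Hence their limit $\re F$ belongs to $W^{1,2}(U)$, and likewise so does $\im F$.
The weak derivative $\bar{\partial}F$ vanishes on $U\setminus E$, which has full
measure. Weyl's lemma completes the proof.
\end{proof}

\begin{prop}\label{prop:pointed}
Suppose that $R_{0}\notin O_{AD}$ and $u(\bm{R})=0$. Then there is a tangent
vector $v$ at $\bm{R}$ such that $df_{\F}(v)>0$ for every $\F$ active at
$\bm{R}$.
\end{prop}

\begin{proof}
Take a nonconstant holomorphic function $F$ on $R_{0}$ with finite Dirichlet
integral. Let $E_{F}$ be the closed set of points of $R$ near which $F$ has no
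holomorphic extension. Since $E$ has area zero, the local extensions fit together
to a holomorphic function on $R\setminus E_{F}$ with the same Dirichlet integral.
Isolated singularities of such a function are removable, and $R$ carries no
nonconstant holomorphic function. Therefore $E_{F}$ is infinite.

Suppose that $\sum_{j=1}^{k}t_{j}\psi_{j}=0$ with $k\geqq1$, $t_{j}>0$ and
$\psi_{j}\in\mathscr{N}$. Choose $p\in E_{F}$ at which no $\psi_{j}$ vanishes. By
Lemma~\ref{lem:removable}, all the numbers $(\psi_{j}/\psi_{1})(p)$ are positive,
which is a contradiction. So the convex hull of $\mathscr{N}$, a compact set, does
not contain $0$. The separation theorem and (E3) provide $v$.
\end{proof}

\section{Intersections of the sets $\M(\bm{R}_{0})$}
\label{sec:intersections}

This section contains the proof of Theorem~\ref{thm:no}. We begin by fitting a set
$\M(\bm{W})$ into a sublevel set of extremal length.

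\begin{lem}\label{lem:thin}
Let $\gamma\in\mathscr{S}(\Sigma_{g})$ be nonseparating, and let
$\bm{X},\bm{Y}\in\T$ satisfy $\Ext_{\gamma}(\bm{X})<b$ and
$\Ext_{\gamma}(\bm{Y})<b$. Then there is a marked Riemann surface $\bm{W}$ of
genus $g$, the interior of a compact bordered surface with connected border, such
that
$$
\{\bm{X},\bm{Y}\}\subset\M(\bm{W})\subset
\{\bm{S}\in\T\mid\Ext_{\gamma}(\bm{S})\leqq b\}.
$$
\end{lem}

\begin{proof}
By (E2), $X$ and $Y$ contain closed annuli in the class $\gamma$ with analytic
boundaries and modulus $1/b$. Let $h:X\to Y$ be a diffeomorphism that respects the
markings and maps the first annulus $A$ conformally onto the second. Attach to $A$
a finite graph $\Gamma$ of smooth arcs so that $X\setminus(A\cup\Gamma)$ is a
disk. Let $U_{1}\supset U_{2}\supset\cdots$ be smoothly bounded regular
neighborhoods shrinking to $A\cup\Gamma$. Each is the complement of a closed disk.
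Let $\mu_{k}$ be the Beltrami differential of $h$ on $U_{k}$ and zero elsewhere.
Then $\sup_{k}\|\mu_{k}\|_{\infty}<1$ and $\mu_{k}\to0$ almost everywhere.

Fix an open disk $\Delta$ disjoint from $U_{1}$. No nonzero element of $A(X)$
vanishes on $\Delta$, so the Beltrami differentials supported in $\Delta$ span the
tangent space at $\bm{X}$. Hence there is a linear family $\nu_{x}$ of them such
that $x\mapsto\bm{X}^{\nu_{x}}$ parametrizes a neighborhood of $\bm{X}$; here
$\bm{X}^{\nu}$ is the deformation of $\bm{X}$ by $\nu$. Almost everywhere
convergence of Beltrami differentials with norms bounded away from $1$ implies
convergence in $\T$. Therefore the continuous mappings
$x\mapsto\bm{X}^{\mu_{k}+\nu_{x}}$ converge to this parametrization uniformly on a
small closed ball. By Brouwer's theorem, $\bm{X}^{\mu_{k}+\nu_{x}}=\bm{X}$ for
some $k$ and $x$.

On $U_{k}$ the conformal structure $\mu_{k}+\nu_{x}$ is that of
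$W:=h(U_{k})\subset Y$. Mark $W$ by a homeomorphism of $\dot{\Sigma}_{g}$ onto
$W$ that is homotopic in $Y$ to the marking of $\bm{Y}$. Then
$\bm{X},\bm{Y}\in\M(\bm{W})$. Every member of $\M(\bm{W})$ contains a conformal
copy of $A$ in the class $\gamma$, and (E2) gives the other inclusion.
\end{proof}

\begin{prop}\label{prop:three}
There are a continuous path $\bm{S}_{t}$ in $\T$ and nonzero
$\psi_{1},\psi_{2},\psi_{3}\in A(S_{0})$ such that some linear combination of the
$\psi_{j}$ with positive coefficients vanishes, while the foliations
$\F_{j}=\Hor_{\bm{S}_{0}}(\psi_{j})$ satisfy
$$
\Ext_{\F_{j}}(\bm{S}_{t})<\Ext_{\F_{j}}(\bm{S}_{0}),\qquad j=1,2,3,
$$
for all sufficiently small $t\neq0$.
\end{prop}

\begin{proof}
We compare a family of hyperelliptic surfaces with three families of tori.

{\em Step 1. The tori.} For $y$ near a small positive number put
$B(y)=\{0,\infty,1,e^{y}\}$. Let $\mathrm{K}$ and $\mathrm{K}'$ be the complete
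elliptic integrals of modulus $k$, where $k^{2}=1-e^{-y}$, and put
$\tau(y)=i\mathrm{K}'/\mathrm{K}$. The even elliptic function
$w=\dn(2\mathrm{K}z,k)^{-2}$ exhibits $\C/(\mathbb{Z}+\tau(y)\mathbb{Z})$ as the
double cover of $\hat{\C}$ branched over $B(y)$. For real $y$, the number
$\tau(y)$ is purely imaginary and $[0,\frac12]$ is mapped onto $[1,e^{y}]$. The
expansion $k^{2}=16q-128q^{2}+\cdots$, $q=e^{\pi i\tau}$, gives
$$
T(y):=-\pi i\tau(y)=-\log y+G(y),
$$
where $G$ is holomorphic near $0$ and real on the real axis.

For a small $r>0$ and real $t$ set
$$
y_{1}=re^{it+t^{2}/4},\qquad y_{2}=\bar{y}_{1},\qquad y_{3}=y_{1}+y_{2},\qquad
\tau_{j}(t)=\tau(y_{j}),
$$
and define
$$
H_{1}(\tau)=H_{2}(\tau)=\frac{|\tau|^{2}}{\im\tau},\qquad
H_{3}(\tau)=\frac{1}{\im\tau}.
$$
Uniformly for small $r$ and $|t|\leqq1$ we have
$\re T(y_{1})=T(r)-t^{2}/4+O(rt^{2})$ and $\im T(y_{1})=O(t)$. Also
$T(y_{2})=\overline{T(y_{1})}$. Hence, for $j=1,2$,
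$$
\pi H_{j}(\tau_{j}(t))=\re T(y_{1})+\frac{(\im T(y_{1}))^{2}}{\re T(y_{1})}
=T(r)-\Bigl(\frac14+O(r)+O\Bigl(\frac1{T(r)}\Bigr)\Bigr)t^{2}.
$$
Note that $T(r)\to+\infty$ as $r\to0$. Furthermore $y_{3}=2r-rt^{2}/2+O(t^{4})$ is
real, $H_{3}(\tau_{3}(t))=\pi/T(y_{3})$, and $T'(2r)<0$ for small $r$. We can
therefore fix $r$ and $c>0$ so that for all small $t$
\begin{equation}\label{eq:tori}
H_{j}(\tau_{j}(t))\leqq H_{j}(\tau_{j}(0))-ct^{2},\qquad j=1,2,3.
\end{equation}

{\em Step 2. The surfaces and the differentials.} Let $S_{t}$ be the double cover
of $\hat{\C}$ branched over the $2g+2$ points of
$$
P_{t}=\{0,\infty,e^{-y_{2}},1,e^{y_{1}}\}\cup\{-1,-2,\dots,-(2g-3)\},
$$
marked continuously in $t$. The set $P_{t}$ contains
$$
B_{1,t}=B(y_{1}),\qquad B_{2,t}=e^{-y_{2}}B(y_{2}),\qquad
B_{3,t}=e^{-y_{2}}B(y_{3}).
$$
By Step~1, multiplying $w$ by $e^{-y_{2}}$ if $j=2,3$, we have a covering
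$\C\to\hat{\C}$ branched over $B_{j,t}$ with period lattice
$\Gamma_{j,t}=\mathbb{Z}+\tau_{j}(t)\mathbb{Z}$. It depends smoothly on $t$.

For $0<a<b$ put
$$
\varphi_{a,b}=\Bigl(\frac1{w-b}-\frac1{w-a}\Bigr)\frac{dw^{2}}{w}.
$$
This differential has simple poles at $0,\infty,a,b$ and is negative along the
interval $(a,b)$. The differentials
$$
\varphi_{1}=\varphi_{1,e^{r}},\qquad\varphi_{2}=\varphi_{e^{-r},1},\qquad
\varphi_{3}=-\varphi_{e^{-r},e^{r}}
$$
have sum zero, and the poles of $\varphi_{j}$ are the points of $B_{j,0}$. On the
$j$th torus at $t=0$, the pull-back of $\varphi_{j}$ is a constant multiple of
$dz^{2}$. The constant is negative for $j=1,2$ and positive for $j=3$.

Write $z=x_{1}+x_{2}\tau_{j}(0)$ with real $x_{1},x_{2}$, and let
$\ell_{j}(z)=x_{1}$ for $j=1,2$ and $\ell_{3}(z)=x_{2}$. Then $d\ell_{j}$ descends
to $\pm\im\sqrt{c_{j}\varphi_{j}}$ for some $c_{j}>0$. Let $\psi_{j}$ be the
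pull-back of $c_{j}\varphi_{j}$ to $S_{0}$. It is holomorphic, and
$\sum_{j}\psi_{j}/c_{j}=0$.

Let $L_{j,t}$ be the real-linear map of $\C$ that fixes $1$ and sends
$\tau_{j}(t)$ to $\tau_{j}(0)$. The Dirichlet integral of
$d(\ell_{j}\circ L_{j,t})$ over $\C/\Gamma_{j,t}$ is $H_{j}(\tau_{j}(t))$. This
torus and $S_{t}$ both cover the sphere twice, so a form that comes from the
sphere has the same Dirichlet integral on both. In particular,
\begin{equation}\label{eq:equal}
\Ext_{\F_{j}}(\bm{S}_{0})=\|\psi_{j}\|=H_{j}(\tau_{j}(0)).
\end{equation}

{\em Step 3. The remaining branch points.} Fix $j$ and drop it from the notation.
We correct $L_{t}$ near the preimages of $P_{t}\setminus B_{t}$, using the fact
that points have zero capacity; compare \cite{MSS}. These preimages $p(t)\in\C$
move smoothly, are not half-periods, and are finite in number modulo
$\Gamma_{t}$. Put $a_{p}(t)=L_{t}p(t)-p(0)$. It depends only on the class of $p$
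modulo the lattice, it changes sign with $p$, and it is $O(t)$.

Given $\varepsilon>0$, choose a smooth radial function $\chi$ on $\C$ with
$\chi(0)=1$ and Dirichlet integral $D(\chi)\leqq\varepsilon$. Take its support so
small that the supports of the functions $\chi(z-p(t))$ are disjoint and contain
no half-period. Define
$$
\kappa_{t}(z)=L_{t}z-\sum_{p}\chi(z-p(t))\,a_{p}(t).
$$
For small $t$ this is an odd diffeomorphism of $\C$. It satisfies
$\kappa_{t}(z+\lambda)=\kappa_{t}(z)+L_{t}\lambda$ for $\lambda\in\Gamma_{t}$, and
$\kappa_{t}(p(t))=p(0)$. It therefore descends to a homeomorphism of $\hat{\C}$
that maps $P_{t}$ onto $P_{0}$, depends continuously on $t$, and is the identity
for $t=0$. This in turn lifts to a homeomorphism $S_{t}\to S_{0}$ that respects
the markings and is a diffeomorphism off the branch points.

The pull-back $\omega_{t}$ of $\im\sqrt{\psi}$ by the last mapping dominates $\F$.
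Its Dirichlet integral equals that of $d(\ell\circ\kappa_{t})$ over
$\C/\Gamma_{t}$. The cross terms vanish, because $\ell\circ L_{t}$ has constant
gradient and $\chi$ has compact support. Lemma~\ref{lem:LA}~(i) now gives
$$
\Ext_{\F}(\bm{S}_{t})\leqq D_{S_{t}}(\omega_{t})
=H(\tau(t))+D(\chi)\sum_{p\bmod\Gamma_{t}}\ell(a_{p}(t))^{2}
\leqq H(\tau(t))+C\varepsilon t^{2},
$$
where $C$ does not depend on $\chi$. Choose $\varepsilon<c/C$ and apply
\eqref{eq:tori} and \eqref{eq:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $\bm{X}=\bm{S}_{0}$ and $\bm{Y}=\bm{S}_{t}$ with a small $t\neq0$. Consider
the open cone
$$
\mathscr{C}=\{\psi\in A(X)\mid
\Ext_{\Hor_{\bm{X}}(\psi)}(\bm{Y})<\|\psi\|\}.
$$
Its convex hull is open, and it contains $0$ by Proposition~\ref{prop:three}.
Hence $0$ is an interior point of the convex hull of finitely many elements of
$\mathscr{C}$. This property survives small perturbations. By (E1) we may thus
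assume that the horizontal foliations of these elements are multiples of
nonseparating loops $\gamma_{1},\dots,\gamma_{l}$.

By (E3), for every nonzero tangent vector $v$ at $\bm{X}$ some
$df_{\gamma_{k}}(v)$ is positive. So the function
$\max_{k}(f_{\gamma_{k}}-f_{\gamma_{k}}(\bm{X}))$ has a strict local minimum $0$
at $\bm{X}$. Choose a closed coordinate ball $\mathfrak{B}$ centered at $\bm{X}$
with $\bm{Y}\notin\mathfrak{B}$, and $\delta>0$, such that the function exceeds
$\delta$ on $\partial\mathfrak{B}$. Since
$f_{\gamma_{k}}(\bm{Y})<f_{\gamma_{k}}(\bm{X})$, Lemma~\ref{lem:thin} yields
surfaces $\bm{W}_{k}$ with
$$
\{\bm{X},\bm{Y}\}\subset\M(\bm{W}_{k})\subset
\{f_{\gamma_{k}}\leqq f_{\gamma_{k}}(\bm{X})+\delta\}.
$$
Then $\bigcap_{k}\M(\bm{W}_{k})$ contains $\bm{X}$ and $\bm{Y}$ and misses
$\partial\mathfrak{B}$, which separates them.
\end{proof}

\begin{rem}
On every path from $\bm{X}$ to $\bm{Y}$, some $\Ext_{\gamma_{k}}$ exceeds its
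values at both endpoints, and $\bm{Y}$ may be taken arbitrarily close to
$\bm{X}$. Hence $\T$ has no affine connection along whose geodesics all extremal
length functions have convex sublevel sets. Compare the question raised in
\cite[\S7]{FMV}.
\end{rem}

\section{Convexity of $\M(\bm{R}_{0})$ and $\M_{K}(\bm{R}_{0})$}

Theorems~\ref{thm:main} and~\ref{thm:K} are now reduced to a statement in
differential topology.

\begin{prop}\label{prop:convexify}
Let $M$ be a domain in $\R^{n}$ homeomorphic to $\R^{n}$, where $n\geqq6$. Let
$\{f_{a}\}$ be a family of $C^{1}$ functions on $M$, indexed by a compact metric
space, such that $f_{a}(x)$ and $df_{a}(x)$ are continuous in $(a,x)$. Put
$u=\max_{a}f_{a}$, and call $a$ active at $x$ if $f_{a}(x)=u(x)$. Assume that
\begin{enumerate}
\item[(i)] $u$ is locally semiconvex;
\item[(ii)] the sets $\{u\leqq t\}$, $t\geqq0$, are compact and nonempty;
\item[(iii)] at each $x$ with $u(x)\geqq0$ there is a vector $v$ such that
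$df_{a}(v)>0$ for all $a$ active at $x$.
\end{enumerate}
Then a real-analytic diffeomorphism of $M$ onto $\R^{n}$ maps $\{u\leqq0\}$ onto a
strictly convex body.
\end{prop}

\begin{proof}
{\em Step 1. A transverse flow.} The pairs $(a,x)$ with $a$ active at $x$ form a
closed set. Hence a vector $v$ that works in (iii) at one point works at all
nearby points. The points where no vector works form a closed subset of
$\{u<0\}$. This subset is compact, so it lies in $\{u<-\varepsilon\}$ for some
$\varepsilon>0$. A partition of unity gives a smooth vector field $V$ on $M$ with
$df_{a}(V)>0$ whenever $a$ is active at a point of $\{u\geqq-\varepsilon\}$.
Multiplying $V$ by a positive function, we may assume that it generates a flow
$\phi_{s}$, $s\in\R$.

On each compact set $\{-\varepsilon\leqq u\leqq t\}$ these numbers $df_{a}(V)$
have a positive lower bound. Since $u\geqq f_{a}$, the lower right derivative of
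$u$ along the orbits has the same lower bound there. It follows that every orbit
meeting $\{u>-\varepsilon\}$ meets $Z=\{u=0\}$ exactly once, with $u<0$ before and
$u>0$ afterwards. The union $O$ of these orbits is open. Define
$\sigma:O\to\R$ by $\phi_{-\sigma(x)}(x)\in Z$. Then $\sigma$ is continuous and
$\sigma\circ\phi_{s}=\sigma+s$.

Take a smooth function $\tilde{\sigma}$ on $O$ with
$|\tilde{\sigma}-\sigma|<\frac14$, and put
$\rho=\int_{0}^{1}\tilde{\sigma}\circ\phi_{s}\,ds$. Then
$V\rho=\tilde{\sigma}\circ\phi_{1}-\tilde{\sigma}>\frac12$ and
$|\rho-\sigma-\frac12|<\frac14$. So $N=\rho^{-1}(0)$ is a compact smooth
hypersurface, and $(y,s)\mapsto\phi_{s}(y)$ is a diffeomorphism of $N\times\R$
onto $O$. In these coordinates
$$
Z=\{s=h(y)\},\qquad\{u>0\}=\{s>h(y)\},
$$
where $h=-\sigma|_{N}$ is continuous and positive.

{\em Step 2. The function $-h$ is locally semiconvex.} Use local coordinates on
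$N$ near a point $y_{0}$. Near $(y_{0},h(y_{0}))$ the function $u(y,s)$ is
Lipschitz and semiconvex, and $u(y,s')-u(y,s)\geqq c(s'-s)$ for $s<s'$, with
$c>0$. Since $u(y,h(y))=0$, the function $h$ is Lipschitz near $y_{0}$. For
$y_{1},y_{2}$ close to $y_{0}$ let $(y,s)$ be the midpoint of $(y_{1},h(y_{1}))$
and $(y_{2},h(y_{2}))$. Semiconvexity gives $u(y,s)\leqq C|y_{1}-y_{2}|^{2}$.
Hence
$$
\frac{h(y_{1})+h(y_{2})}{2}-h\Bigl(\frac{y_{1}+y_{2}}{2}\Bigr)
\leqq\frac{C}{c}\,|y_{1}-y_{2}|^{2},
$$
which is the assertion.

{\em Step 3. The hypersurface $N$ bounds a ball.} The set $\{s\geqq0\}$ is closed
in $M$, being the union of $\{u\geqq0\}$ and a compact set. The set
$W=M\setminus\{s>0\}$ is a closed subset of $\{u\leqq0\}$. Thus $W$ is a compact
smooth manifold with boundary $N$, and $M$ is obtained by attaching
$N\times[0,\infty)$ to $W$. In particular, $W$ is contractible. For large $t$ the
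homotopy equivalence $N\times[t,\infty)\hookrightarrow N\times[0,\infty)$ factors
through a subset of $M$ homeomorphic to the exterior of a ball in $\R^{n}$. So $N$
is connected and simply connected.

By Smale's theorem \cite[\S9, Proposition~A]{Mi}, a compact contractible smooth
manifold of dimension $n\geqq6$ with simply connected boundary is diffeomorphic to
the closed unit ball. Using the uniqueness of collars, we obtain a diffeomorphism
$\Psi:M\to\R^{n}$ that maps $W$ onto the closed unit ball and satisfies
$\Psi(y,s)=(1+s)\Psi(y,0)$ for $s\geqq0$. We identify $N$ with the unit sphere by
$\Psi$.

{\em Step 4. A convex image.} Let $\beta:(0,\infty)\to[0,1]$ be smooth, with
compact support and $\beta=1$ on $[1,2]$. Put $k(x)=-\beta(|x|)h(x/|x|)$, with
$k(0)=0$. By Step~2, $k+C|x|^{2}$ is convex on $\R^{n}$ for some $C$. Choose
$\delta>0$ with $\delta C\leqq\frac12$ and $\delta\max h<3$, and set
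$$
q(x)=|x|^{2}-1+\delta k(x).
$$
Then $q-|x|^{2}/2$ is convex, and $\{q\leqq0\}$ consists of the origin and the
points with $|x|^{2}\leqq1+\delta h(x/|x|)$. Compose $\Psi$ with a radial
diffeomorphism of $\R^{n}$ that sends the sphere of radius $1+s$ to the sphere of
radius $\sqrt{1+\delta s}$ for all $s\geqq0$. We get a diffeomorphism
$\Phi_{0}:M\to\R^{n}$ that maps $\{u\leqq0\}$ onto $\{q\leqq0\}$.

{\em Step 5. Real-analyticity.} Real-analytic mappings are dense in the strong
$C^{2}$ topology, and diffeomorphisms form an open set in it
\cite[Chapter~2]{Hi}. So there is a real-analytic diffeomorphism
$\Phi:M\to\R^{n}$ such that $\Phi(\{u\leqq0\})$ lies in the ball $B=\{|x|<3\}$ and
$\Theta=\Phi_{0}\circ\Phi^{-1}$ is as close to the identity in $C^{2}(\bar{B})$ as
we please. Let $x,x'\in B$, and let $p$ be a subgradient of $q$ at $\Theta(x)$.
Such $p$ are uniformly bounded. If $\Theta$ is close enough to the identity, then
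\begin{align*}
q(\Theta(x'))&\geqq q(\Theta(x))+p\cdot(\Theta(x')-\Theta(x))
+\tfrac12|\Theta(x')-\Theta(x)|^{2}\\
&\geqq q(\Theta(x))+p\cdot D\Theta(x)(x'-x)+\tfrac14|x'-x|^{2}.
\end{align*}
Thus $q\circ\Theta$ is strictly convex on $B$, and it is negative near $0$. Hence
$\Phi(\{u\leqq0\})=\{x\in B\mid q(\Theta(x))\leqq0\}$ is a strictly convex body.
\end{proof}

By Example~\ref{ex:torus}, only the case $g\geqq2$ of the two theorems remains.
Realize $\T$ as a domain in $\R^{6g-6}$ by the Bers embedding. We apply
Proposition~\ref{prop:convexify} to the family $\{f_{\F}\}_{\F\in\mathscr{E}}$ and
the function $u$ of \S\ref{sec:maximal}. The continuity hypothesis follows from
(E3), and (i) from Lemma~\ref{lem:semiconvex}. Condition~(ii) follows from
Proposition~\ref{prop:u}, since $\M(\bm{R}_{0})$ is compact and nonempty and
closed bounded subsets of $\T$ are compact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
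If $R_{0}\in O_{AD}$, use Proposition~\ref{prop:known}~(ii). Otherwise,
condition~(iii) holds where $u>0$ by Proposition~\ref{prop:u}, and where $u=0$ by
Proposition~\ref{prop:pointed}. Since $\M(\bm{R}_{0})=\{u\leqq0\}$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Put $t=\frac12\log K>0$. By Propositions~\ref{prop:known}~(iii)
and~\ref{prop:u}, $\M_{K}(\bm{R}_{0})=\{u\leqq t\}$, and the family
$\{f_{\F}-t\}$ satisfies condition~(iii), whether or not $R_{0}\in O_{AD}$.
Proposition~\ref{prop:convexify} gives the diffeomorphism.

Rees \cite{Re} proved that $d_{T}$ is of class $C^{2}$ off the diagonal of
$\T\times\T$. Outside $\M(\bm{R}_{0})$, the function $-u$ is therefore the maximum
of the functions $-d_{T}(\,\cdot\,,\bm{R})$, $\bm{R}\in\M(\bm{R}_{0})$, whose
second derivatives are locally uniformly bounded. So both $u$ and $-u$ are locally
semiconvex there, and $u$ is locally of class $C^{1,1}$. At each such point
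$du=df_{\F}\neq0$ for any active $\F$. By the implicit function theorem,
$\partial\M_{K}(\bm{R}_{0})=\{u=t\}$ is a hypersurface of class $C^{1,1}$.
\end{proof}

\end{document}
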